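\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Maximal Semigroups in Connected Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the maximal subsemigroups with non-empty interior of an arbitrary connected Lie group. This had been done for compact extensions of solvable groups by Lawson and for semisimple groups with finite center by San Martin. We show that besides San Martin's semigroups there are exactly two families. One is attached to homogeneous quasimorphisms, the other to invariant cones in irreducible affine actions. We deduce a criterion for a set to generate a Lie group as a semigroup. We also show that the maximal order of every quasimorphism on a connected Lie group is induced by an action on an ordered homogeneous space.
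\end{abstract}
\maketitle

\section{Introduction}

The action of $G_0={\rm PSL}_2(\R)$ on the circle gives rise to three rather different examples of a \emph{maximal semigroup}. By this we mean a proper subsemigroup of a Lie group which has non-empty interior and lies in no larger proper subsemigroup. Each of the three is the compression semigroup
\[S_C:=\{g\mid g.C\subset C\}\]
of a suitable set $C$.

For the first example, let $C$ be a closed arc of the circle and form $S_C$ inside $G_0$.

For the second, pass to the universal covering of $G_0$, which acts on $\R$, and let $C$ be a closed half-line. The conjugates of $S_C$ intersect in the semigroup of a bi-invariant order. Ben Simon and Hartnick \cite[Thm.~1.1]{BSH} showed that this order can be described in terms of the translation number alone.

For the third, view $\mathfrak{sl}_2(\R)$ as a space of vector fields on the circle. The group $\mathfrak{sl}_2(\R)\rtimes G_0$, which is the Poincar\'e group in dimension three, acts on this space by affine maps. Choose any continuous vector field $\varphi$ on the circle and put $C=\{v\in\mathfrak{sl}_2(\R)\mid v\geq\varphi\}$. We will see that $S_C$ is maximal and determines $\varphi$.

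The purpose of this article is to prove that every maximal semigroup in every connected Lie group is of one of these three kinds.

Every proper subsemigroup with interior points lies in a maximal one. A list of the maximal semigroups is therefore a complete list of the obstructions to generating a group as a semigroup. For this reason their classification is a basic problem of Lie semigroup theory and of control theory on Lie groups \cite{HHL,HN,JS}. It has been solved in two cases.
\begin{itemize}
\item Lawson \cite{Lawson} treated groups which are compact modulo their radical. Here every maximal semigroup compresses a half-line under an affine action on $\R$.
\item San Martin \cite{SM} treated semisimple groups with finite center. Here the maximal semigroups compress the interiors of intersections of open Bruhat cells in minimal flag manifolds.
\end{itemize}
Neither result covers semisimple groups with infinite center, or groups with both a non-trivial radical and a non-compact Levi factor. As far as we know, no classification was available for these. The lack of general criteria for maximality is pointed out in the introduction of \cite{BSH}.

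Let $G$ be a connected Lie group with radical $R$. Let $\pi:G\to\overline G$ be the projection onto the adjoint group of $G/R$, and let $P$ be the preimage of a minimal parabolic subgroup of $\overline G$. Our two new families come from homogeneous spaces with an invariant partial order. A \emph{cut} in such a space is a non-empty intersection of a non-empty family of futures $\{y\mid y\succeq x\}$.

The first family generalizes the action on the real line. Let $f$ be a non-zero continuous homogeneous quasimorphism on $G$. The \emph{maximal order} of \cite{BSH} has the order semigroup
\[G^+_{\max}(f):=\{g\in G\mid\forall h\in G: f(gh)\geq f(h)\}.\]
(It is only a preorder unless $f$ is aperiodic.) We weaken the defining condition and put
\[S_f:=\{g\in G\mid\forall p\in P: f(gp)\geq f(p)\}.\]
It is not obvious that this set is closed under multiplication.

\begin{theorem}\label{ThmModel}
The set $S_f$ is a maximal semigroup. The space $X_f:=G/(S_f\cap S_f^{-1})$, ordered by $S_f$, is a principal bundle over a product of Shilov boundaries, with a subgroup of $\R$ as structure group. Moreover,
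\[G^+_{\max}(f)=\{g\in G\mid\forall x\in X_f: g.x\succeq x\}.\]
\end{theorem}

The last formula answers \cite[Problem 2.8]{BSH} for all connected Lie groups.

The second family generalizes Minkowski space. An \emph{ordered affine space} for $G$ consists of the following data:
\begin{itemize}
\item an affine action of $G$ on a finite-dimensional real vector space $V$, which contains all translations and whose linear part is irreducible and non-trivial;
\item a cone $W\neq\{0\}$ which is maximal among the closed convex cones different from $V$ that are invariant under the linear part.
\end{itemize}
We write $v\preceq v'$ if $v'-v\in W$. The irreducible representations which preserve a cone were determined by Vinberg \cite{Vinberg}. Our main result is:

\begin{theorem}\label{ThmMain}
The maximal semigroups in a connected Lie group $G$ are precisely the following:
\begin{itemize}
\item[(I)] the preimages under $\pi$ of the maximal semigroups in $\overline G$;
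\item[(II)] the semigroups $S_C$, where $C$ is a cut in $X_f$ for a non-zero continuous homogeneous quasimorphism $f$ on $G$;
\item[(III)] the semigroups $S_C$, where $C$ is a cut in an ordered affine space for $G$.
\end{itemize}
The three families are disjoint. In {\rm(II)} the semigroup determines $f$ up to a positive factor, and it determines $C$ up to a shift along the fibers of $X_f$. In {\rm(III)} distinct cuts of a given space yield distinct semigroups.
\end{theorem}

Family (I) is the one described by San Martin; our proofs do not use his description. If $G/R$ is compact, then (I) is empty, every $f$ is a homomorphism and every $V$ is a line, so we recover Lawson's theorem. In general we obtain:

\begin{corollary}\label{CorGen}
A subsemigroup $S\subset G$ with non-empty interior equals $G$ if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $\pi(S)=\overline G$;
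\item[(ii)] every non-zero continuous homogeneous quasimorphism on $G$ takes a negative value on $S$;
\item[(iii)] no orbit of $S$ in an ordered affine space for $G$ is bounded below.
\end{itemize}
\end{corollary}

This applies to the reachable set of any right-invariant control system that satisfies the Lie algebra rank condition \cite{JS}. For $\R^n\rtimes{\rm SL}_n(\R)$ with $n\geq2$ and for the Jacobi groups, conditions (ii) and (iii) are void, so controllability is decided on $\overline G$. Another consequence is that the maximal orders of \cite{BSH} account for all invariant semigroups with interior:

\begin{corollary}\label{CorInv}
Every proper conjugation-invariant subsemigroup of $G$ with non-empty interior is contained in some $G^+_{\max}(f)$. The maximal members of this class of semigroups correspond bijectively to the rays in the space of continuous homogeneous quasimorphisms on $G$.
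\end{corollary}

We do not determine which maximal semigroups are generated by their Lie wedges. In particular, we do not treat the comparison with continuous orders in \cite[Conjecture 1.3]{BSH}.

Several ingredients of the proof have predecessors. Proposition \ref{Criterion} adapts Asano's theory of maximal orders in rings and semigroups \cite{AM}, and it is close in spirit to the duality used in \cite{SM}. The reduction modulo normal subgroups follows \cite{Lawson}. Lemma \ref{Cone} is essentially due to Vinberg. The function $m$ of Section \ref{SecQM} plays the role of the Souriau index in \cite{CK}. Controllability on semidirect products was studied earlier in \cite{BJKS}.

Section \ref{SecAbstract} contains a criterion for maximality which is valid in any group. In Section \ref{SecModels} we apply it to the spaces $X_f$ and to ordered affine spaces. Section \ref{SecClass} shows that there are no further maximal semigroups, and Section \ref{SecOrder} returns to bi-invariant orders.

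\section{Maximal semigroups and cuts in ordered spaces}\label{SecAbstract}

\subsection{An abstract criterion for maximality}
For the moment $G$ is any group, and a subsemigroup is called maximal if it is maximal among the proper subsemigroups. An \emph{ordered space} is a set $X$ with a transitive $G$-action, an invariant partial order and a base point $o$. We put
\[S_o:=\{g\in G\mid g.o\succeq o\}.\]
Every submonoid $S$ arises in this way, with $X=G/(S\cap S^{-1})$.

For $Y\subset X$ let $Y^\up$ and $Y^\dn$ be the sets of upper and lower bounds of $Y$. Thus a cut is a non-empty set $C=Y^\up$ with $Y\neq\emptyset$. It satisfies $C=(C^\dn)^\up$. If $b\in C^\dn$, then $g.C$ lies in the future of $g.b$. Hence
\begin{equation}\label{OnePoint}
b\in C^\dn,\quad g.b\in C\quad\Longrightarrow\quad g\in S_C.
\end{equation}

\begin{proposition}\label{Criterion}
Let $X$ be an ordered space such that $S_o$ is maximal.
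\begin{itemize}
\item[(i)] For every cut $C$ the semigroup $S_C$ is maximal, and it contains $g_1S_og_2$ for some $g_1,g_2\in G$.
\item[(ii)] A subsemigroup lies in some $S_C$ if and only if one of its orbits in $X$ is bounded below.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\mathcal C$ and $\mathcal B$ be the sets of elements of $G$ which move $o$ into $C$ and into $C^\dn$, respectively. By \eqref{OnePoint} and the definitions,
\[\mathcal C\mathcal B^{-1}\subset S_C,\qquad\mathcal CS_o\subset\mathcal C,\qquad S_o\mathcal B^{-1}\subset\mathcal B^{-1}.\]
In particular $\mathcal CS_o\mathcal B^{-1}\subset S_C$. If $S_C$ were all of $G$, then $C=X$ would be bounded below, which forces $S_o=G$. Thus $S_C$ is proper.

Let $T\supset S_C$ be a proper subsemigroup. The three inclusions show that
\[T':=S_o\cup\mathcal B^{-1}T\mathcal C\]
is a semigroup and that $\mathcal CT'\mathcal B^{-1}\subset T$. The latter implies $T'\neq G$, so $T'=S_o$ by maximality. The resulting inclusion $\mathcal B^{-1}T\mathcal C\subset S_o$ says that $t.c\succeq b$ for all $t\in T$, $c\in C$ and $b\in C^\dn$. Hence $T.C\subset(C^\dn)^\up=C$, that is, $T=S_C$.

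(ii) An orbit of $S_C$ inside $C$ is bounded below. Conversely, if $Y=S.x$ is bounded below, then $C=(Y^\dn)^\up$ is a cut. For $s\in S$ the inclusion $s.Y\subset Y$ implies $s.C\subset C$.
\end{proof}

A single maximal semigroup thus produces a whole family.

\subsection{Semigroups on which a quasimorphism is non-negative}
Let $f:G\to\R$ be a non-zero homogeneous quasimorphism. This means that $f(g^n)=nf(g)$ for $n\in\Z$ and that the defect
\[D(f):=\sup_{g,h}|f(gh)-f(g)-f(h)|\]
is finite. Such an $f$ is invariant under conjugation, and it descends modulo every normal subgroup on which it vanishes (see \cite{Calegari}). The next lemma is a variant of the sandwich arguments of \cite{BSH}.

\begin{lemma}\label{Sandwich}
Let $S$ be a proper subsemigroup which contains $\{f>c\}$ for some $c\in\R$. Then $f\geq0$ on $S$. Every non-zero homogeneous quasimorphism $f'$ with $f'\geq0$ on $S$ is a positive multiple of $f$.
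\end{lemma}

\begin{proof}
Suppose $s\in S$ and $f(s)<0$. For every $g\in G$ and large $n$ we have $f(s^{-n}g)>c$, so $g=s^n(s^{-n}g)\in S$. This contradicts properness.

Now fix $z$ with $f(z)>0$. Given $g$, choose integers $k_n=-nf(g)/f(z)+O(1)$ with $f(g^nz^{k_n})>c$. Then $nf'(g)+k_nf'(z)\geq-D(f')$, whence $f'(g)\geq f(g)f'(z)/f(z)$. Replacing $g$ by $g^{-1}$ gives equality. Finally $f'(z)\geq0$, since high powers of $z$ lie in $S$.
\end{proof}

\begin{proposition}\label{CutsQM}
Let $X$ be an ordered space such that $S_o$ is maximal and contains a set $\{f>c\}$. Then the maximal subsemigroups on which $f\geq0$ are exactly the semigroups $S_C$ of the cuts in $X$. Each of them determines $f$ up to a positive factor.
\end{proposition}

\begin{proof}
By Proposition \ref{Criterion}(i) each $S_C$ is maximal and contains a set $\{f>c'\}$, so Lemma \ref{Sandwich} applies to it. Conversely, let $f\geq0$ on $S$, and choose $z$ with $f(z)>c+D(f)$. Then $zS\subset S_o$, so $z^{-1}.o$ is a lower bound for $S.o$. Now use Proposition \ref{Criterion}(ii).
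\end{proof}

\subsection{A first example: the translation number}
Let $G$ be a group of increasing homeomorphisms of $\R$ which commute with $x\mapsto x+1$, and suppose that $G$ contains all translations. Let $f$ be the translation number. The semigroup $S_0=\{g\mid g.0\geq0\}$ contains $\{f>0\}$.

If $t\notin S_0$, let $\tau$ be the translation by $t.0<0$. Then $t^{-1}\tau\in S_0$, so the semigroup generated by $t$ and $S_0$ contains $\tau$. By Lemma \ref{Sandwich} it equals $G$. Hence $S_0$ is maximal. The cuts in $\R$ are the half-lines $[x,\infty)$. Therefore the maximal subsemigroups of $G$ on which $f\geq0$ are exactly the sets $\{g\mid g.x\geq x\}$ with $x\in\R$.

\subsection{Semigroups with interior points}
From now on $G$ is a connected Lie group. A \emph{semigroup} is a subsemigroup $S$ whose interior $S^\circ$ is non-empty, and quasimorphisms are continuous. Note that $S^\circ$ is an ideal in $S$, and that $e\in S^\circ$ implies $S=G$. We collect some standard facts (compare \cite{Lawson,HHL}).

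\begin{lemma}\label{Basic}
Let $S$ be a proper semigroup.
\begin{itemize}
\item[(i)] $S^\circ$ meets neither the closure of $S^{-1}$ nor any compact subgroup. Moreover, $S$ lies in a maximal semigroup, and maximal semigroups are closed and contain $e$.
\item[(ii)] For a normal subgroup $N$ we have $SN=G$ if and only if $S^\circ\cap N\neq\emptyset$. This holds whenever $S$ is maximal and $N\not\subset S$.
\item[(iii)] If $N$ is a closed normal subgroup and $SN=G$, then every compact subset of $G/N$ lies in the image of a compact subset of $S$.
\item[(iv)] Let $Z$ be a closed subgroup of $G$, identified with a closed subgroup of a vector space $E$. If $S^\circ\cap Z\neq\emptyset$, then some non-zero linear form on $E$ is non-negative on $S\cap Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If the open set $S^\circ$ met the closure of $S^{-1}$, it would meet $S^{-1}$, and then $e\in S^\circ$. If $s$ lies in a compact subgroup, then $s$ is a limit of negative powers of $s$. This gives the first claim. Fix $s\in S^\circ$. A semigroup containing $S$ is proper if and only if it omits $s^{-1}$. Hence Zorn's lemma applies, and the closure of $S\cup\{e\}$ is proper.

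(ii) If $SN=G$, then $S^\circ N\supset S^\circ SN=G$, so $S^\circ$ meets $N$. If $S^\circ$ meets $N$, then $e$ is an interior point of the semigroup $SN$. If $S$ is maximal and $N\not\subset S$, then $SN$ is strictly larger than $S$.

(iii) The open set $S^\circ$ maps onto $G/N$, and the quotient map is open.

(iv) Otherwise $S\cap Z$ generates $E$ as a convex cone. Take $t\in S^\circ\cap Z$ and write $-t=\sum c_it_i$ with $t_i\in S\cap Z$ and $c_i\geq0$. By Dirichlet's theorem there are integers $n\geq2$ and $n_i\geq0$ for which all $|nc_i-n_i|$ are arbitrarily small. Then $(n-1)t+\sum n_it_i\in S$ is arbitrarily close to $-t$. This contradicts (i).
\end{proof}

\section{Two families of ordered homogeneous spaces}\label{SecModels}

\subsection{Notation}
We call a connected Lie group reductive if its Lie algebra is. The group
\[U:=\overline{[G,R]}\]
is connected, nilpotent and normal, and $G/U$ is reductive. A homogeneous quasimorphism $f$ is additive on closed amenable subgroups. In particular $f|_R$ is a conjugation-invariant homomorphism. Hence $f$ vanishes on $U$ and descends to $G/U$.

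Suppose that $G$ is reductive with center $Z$, so that $\overline G=G/Z$. Let $A$, $N$ and $N^-$ be the usual subgroups given by an Iwasawa decomposition of the semisimple part. Let $L$ be the centralizer of $A$, so that $P=LN$. We use the following facts.
\begin{itemize}
\item $P$ is amenable and cocompact.
\item Multiplication maps $N^-\times L\times N$ diffeomorphically onto a dense open subset $\Omega\subset G$.
\item There are \emph{regular} elements $a\in A$, by which we mean that conjugation by $a$ contracts $N^-$ and conjugation by $a^{-1}$ contracts $N$.
\item Representatives $w_1,\dots,w_r\in G$ of the Weyl group satisfy
\begin{equation}\label{Weyl}
\prod_{i=1}^rw_iaw_i^{-1}=e\qquad(a\in A).
\end{equation}
\end{itemize}
By \eqref{Weyl}, $f$ vanishes on $A$. It vanishes on $N$ and $N^-$, since these are the commutator subgroups of the solvable groups $AN$ and $AN^-$.

\subsection{The ordered space of a quasimorphism}\label{SecQM}
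Fix a non-zero homogeneous quasimorphism $f$. By the above we may assume that $G$ is reductive. Define a continuous function
\[m:\Omega\to\R,\qquad m(uln):=f(l)\qquad(u\in N^-,\ l\in L,\ n\in N).\]
Then $|m-f|\leq D(f)$ on $\Omega$, and
\begin{equation}\label{Equiv}
m(ulxp)=f(l)+m(x)+f(p)\qquad(u\in N^-,\ l\in L,\ x\in\Omega,\ p\in P).
\end{equation}

\begin{lemma}\label{Limit}
If $a\in A$ is regular and $x\in\Omega$, then $f(xa^k)\to m(x)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\nu:\Omega=N^-P\to N^-$ be the projection, and let $B\subset N^-$ be a closed ball centered at $\nu(x)$. We have $a^kua^{-k}\to e$ uniformly for $u\in B$. For large $k$ the map $u\mapsto\nu(xa^kua^{-k})$ therefore sends $B$ into itself. By Brouwer's theorem it has a fixed point $u_k$. Thus
\[xa^ku_ka^{-k}=u_kp_k\quad\text{for some }p_k\in P.\]
It follows that $u_k^{-1}(xa^k)u_k=p_ka^k$. Hence
\[f(xa^k)=f(p_k)=m(xa^ku_ka^{-k})\longrightarrow m(x).\qedhere\]
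\end{proof}

Now put
\[\delta(g):=\inf_{p\in P}\big(f(gp)-f(p)\big).\]
This function is upper semicontinuous, $f-D(f)\leq\delta\leq f$, and $S_f=\{\delta\geq0\}$. Also $\delta=f$ on $P$. The key property of $\delta$ is the following.

\begin{proposition}\label{Super}
For all $g,h\in G$ we have $\delta(gh)\geq\delta(g)+\delta(h)$ and
\begin{equation}\label{DeltaFormulas}
\delta(g)=\inf_{p\in AN}f(gp)=\inf\{m(ng)\mid n\in N,\ ng\in\Omega\}.
\end{equation}
\end{proposition}

\begin{proof}
Define
\[\delta'(g):=\inf\{m(yg)-m(y)\mid y\in\Omega,\ yg\in\Omega\}.\]
Then $|\delta'-f|\leq3D(f)$. If $y$, $yg$ and $ygh$ all lie in $\Omega$, then
\[m(ygh)-m(y)=\big(m(ygh)-m(yg)\big)+\big(m(yg)-m(y)\big)\geq\delta'(h)+\delta'(g).\]
Such $y$ are dense and $m$ is continuous, so $\delta'$ is superadditive. Consequently
\[\delta'(g)\leq\lim_{k\to\infty}\delta'(g^k)/k=f(g).\]
By \eqref{Equiv} we have $\delta'(gp)=\delta'(g)+f(p)$ for $p\in P$. Hence $f(gp)-f(p)\geq\delta'(g)$, that is, $\delta\geq\delta'$.

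For the converse let $y=uln$ with $yg\in\Omega$. By \eqref{Equiv}, Lemma \ref{Limit} and conjugation invariance,
\[m(yg)-m(y)=m(ng)=\lim_{k\to\infty}f(nga^k)=\lim_{k\to\infty}f(ga^kn).\]
Since $f$ vanishes on $AN$, this gives $\delta'(g)\geq\inf_{p\in AN}f(gp)\geq\delta(g)$. Thus $\delta=\delta'$, and both formulas follow.
\end{proof}

\begin{corollary}\label{SfMax}
$S_f$ is a maximal semigroup, and it contains $\{f\geq D(f)\}$.
\end{corollary}

\begin{proof}
By Proposition \ref{Super} the set $S_f$ is closed under multiplication. We have $\{f\geq D(f)\}\subset S_f\subset\{f\geq0\}$, so $S_f$ is proper and has interior points. It contains $AN$. If $t\notin S_f$, then \eqref{DeltaFormulas} provides $p\in AN$ with $f(tp)<0$. By Lemma \ref{Sandwich}, $t$ and $S_f$ generate $G$ as a semigroup.
\end{proof}

Thus Proposition \ref{CutsQM} applies to $X_f$. Let us describe this space. Consider
\[Q:=\{g\in G\mid\delta(g)+\delta(g^{-1})=0\}.\]
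Since $\delta$ is superadditive and $\delta\leq f$, the set $Q$ is a subgroup, $\delta=f$ on $Q$, and
\begin{equation}\label{Shift}
\delta(qg)=\delta(gq)=\delta(g)+f(q)\qquad(q\in Q,\ g\in G).
\end{equation}
If $f$ is additive on a subgroup containing $P$, then $\delta=f$ on that subgroup. Hence $Q$ is the largest parabolic subgroup containing $P$ on which $f$ is additive. Moreover $S_f\cap S_f^{-1}$ is the kernel of $f|_Q$. Therefore $X_f\to G/Q$ is a principal bundle whose structure group is identified with $f(Q)\subset\R$.

On the universal covering of $G$, the function $f$ is the sum of a homomorphism and a linear combination $\sum t_i\mu_i$ of the Guichardet--Wigner quasimorphisms of the Hermitian simple factors $G_i$ \cite[Thm.~3.4]{BSH}. Let $\mathcal D_i$ be the bounded symmetric domain of $G_i$. The argument of the complex Jacobian is a real cocycle on $G_i\times\overline{\mathcal D_i}$, at uniformly bounded distance from a non-zero multiple of $\mu_i$ (see \cite{CK,BIW}). Hence $\mu_i$ is additive on the stabilizer of a point of the Shilov boundary. This stabilizer is a maximal parabolic subgroup, and $\mu_i$ is not additive on $G_i$. It follows that $G/Q$ is the product of the Shilov boundaries of those $\mathcal D_i$ for which $t_i\neq0$.

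\subsection{Ordered affine spaces}
We need the following form of a result of Vinberg \cite{Vinberg}.

\begin{lemma}\label{Cone}
Let a connected reductive group $H$, with minimal parabolic subgroup $P$, act linearly on $V$. Suppose that $H$ preserves a closed convex cone $W\neq V$ with non-empty interior. Then there is a linear form $\lambda\neq0$, non-negative on $W$, with the following properties.
\begin{itemize}
\item[(i)] $\lambda\circ p=\theta(p)\lambda$ for $p\in P$, where $\theta$ is a positive character.
\item[(ii)] The orbit $H\lambda$ spans an irreducible submodule of $V^*$.
\item[(iii)] If this submodule is non-trivial, there is $a\in P$ such that $\theta(a)<1$ and the sequence $(a^{-n}pa^n)_{n\geq0}$ is bounded for every $p\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
The dual cone $W^*$ is non-zero, closed and pointed. By the Perron--Frobenius theorem each central element of $H$ has an eigenvector in every non-zero closed invariant subcone, and its eigenspaces are submodules. Passing repeatedly to such eigenspaces, we find a non-zero submodule $E\subset V^*$ on which the center $Z$ acts by positive scalars. We may assume that $E$ is spanned by $E\cap W^*$.

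Choose a regular $a\in A$ on which the distinct weights of $A$ in $E$ take distinct values. For a generic $\mu\in E\cap W^*$ the normalized vectors $a^n\mu$ converge to a non-zero vector of $W^*$ in the top eigenspace of $a$. This eigenspace is a weight space and is fixed pointwise by $N$. We have $L=ZMA$, where $M$ is the centralizer of $A$ in the factor $K$ of the Iwasawa decomposition of the semisimple part. The image of $M$ in ${\rm GL}(E)$ is compact, because linear semisimple groups have finite center. Averaging over this image gives a vector $\lambda\in W^*$, which is non-zero since $W^*$ is pointed. It satisfies (i).

The submodule generated by $\lambda$ is obtained by applying the Lie algebra of $N^-$ repeatedly, so its top weight space is $\R\lambda$. It is completely reducible and generated by $\lambda$. Hence it is irreducible, which is (ii).

Suppose that its dimension exceeds one. Then $N^-$, and hence $a$, acts non-trivially on it. Since $a$ has determinant one, its top eigenvalue $\theta(a)^{-1}$ exceeds one, and $a$ satisfies (iii). If the submodule is a non-trivial line, a suitable central element satisfies (iii).
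\end{proof}

Now let $(V,W)$ be an ordered affine space for $G$. By irreducibility $W$ is pointed and has interior points. The kernel of the action lies in every $S_C$, so we may assume that $G=V\rtimes H$, where $H$ acts faithfully and irreducibly on $V$. In particular $H$ is reductive. With $\lambda$ as in Lemma \ref{Cone}, maximality of $W$ gives
\begin{equation}\label{Wmax}
W=\{v\in V\mid\forall h\in H:\lambda(hv)\geq0\}.
\end{equation}

\begin{proposition}\label{AffMax}
The semigroup $S_0=\{g\mid g.0\in W\}$ is maximal. Hence $S_C$ is a maximal semigroup for every cut $C$ in $V$.
\end{proposition}

\begin{proof}
Let $T\supset S_0$ be a proper semigroup. Since $H\subset T$, we have $T=(T\cap V)H$, and $T\cap V$ is $H$-invariant. It generates an invariant closed convex cone which contains $W$ and, by Lemma \ref{Basic}(iv), differs from $V$. Hence $T\cap V=W$ and $T=S_0$. The second claim follows from Proposition \ref{Criterion}.
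\end{proof}

In the third example of the introduction, $W$ is the cone of non-negative vector fields. At each point of the circle some element of $W$ has its only zero. Hence $\varphi$ is the pointwise supremum of the elements of $V$ below it, and the pointwise infimum of those above it. Thus $\{v\geq\varphi\}$ is a cut which determines $\varphi$.

\subsection{Cuts with the same semigroup}
We write $x\mapsto x+t$ for the action of the structure group $f(Q)$ on $X_f$. By \eqref{Shift} it preserves the order and commutes with $G$. Note that $f(Q)\neq0$, since $Q$ is cocompact. For a cut $C\subset X_f$ and $\tau\in\R$ we define the \emph{shift}
\[C+\tau:=\bigcap\{C+t\mid t\in f(Q),\ t\leq\tau\}.\]
This is again a cut, and for $\tau\in f(Q)$ it is the ordinary translate.

\begin{proposition}\label{Redundancy}
\begin{itemize}
\item[(i)] Two cuts $C,C'$ in an ordered affine space satisfy $S_C=S_{C'}$ only if $C=C'$.
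\item[(ii)] Two cuts $C,C'$ in $X_f$ satisfy $S_C=S_{C'}$ if and only if $C'=C+\tau$ for some $\tau\in\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume $S_C=S_{C'}$. Throughout, $b,c,b',c'$ range over $C^\dn$, $C$, $C'^\dn$ and $C'$, respectively.

(i) For $h\in H$ the map $v\mapsto c+h(v-b)$ lies in $S_C$ by \eqref{OnePoint}. Therefore $c-b'+h(c'-b)\in W$. Take $h=k^{-1}a^n$, with $k\in H$ and $a$ as in Lemma \ref{Cone}(iii). This gives
\[\lambda(k(c-b'))+\theta(a)^n\lambda(c'-b)\geq0.\]
Letting $n\to\infty$ and using \eqref{Wmax}, we find $c\succeq b'$. Hence $C\subset C'$, and equality follows by symmetry.

(ii) We first show that
\begin{equation}\label{Split}
\inf_{p\in AN}\delta(gph)=\delta(g)+\delta(h)\qquad(g,h\in G).
\end{equation}
The inequality $\geq$ is superadditivity. Let $n\in N$ with $nh=up'$, where $u\in N^-$ and $p'\in P$. For regular $a$, \eqref{Shift} gives
\[\delta(ga^knh)=\delta(g\,a^kua^{-k})+m(nh).\]
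By upper semicontinuity the upper limit as $k\to\infty$ is at most $\delta(g)+m(nh)$. Now \eqref{DeltaFormulas} yields \eqref{Split}.

Put $\Delta(g.o,h.o):=\delta(g^{-1}h)$. Then $x\preceq y$ if and only if $\Delta(x,y)\geq0$, and
\[\Delta(x+s,y+t)=\Delta(x,y)+t-s.\]
By \eqref{DeltaFormulas} the values of $\Delta$ lie in the closure of $f(Q)$.

Write $c=g.o$ and $b=h.o$. For $p\in AN$ the element $gph^{-1}$ lies in $S_C=S_{C'}$ by \eqref{OnePoint}, so it moves $c'$ into the future of $b'$. By \eqref{Split} this means that
\[\Delta(b',c)+\Delta(b,c')\geq0.\]
Hence $\tau:=\inf_{b,c'}\Delta(b,c')$ is finite, and $\Delta(b',c)\geq-\tau$. The definition of $\tau$ gives $C'\subset C+\tau$.

Conversely let $x\in C+\tau$, and let $t\leq\tau\leq t'$ with $t,t'\in f(Q)$. Then $b'-t'\in C^\dn$ and $x-t\in C$, so $\Delta(b',x)\geq t-t'$. Since $\tau$ lies in the closure of the group $f(Q)$, we can make $t'-t$ arbitrarily small. Hence $x\in C'$.

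Finally, $S_C\subset S_{C+\tau}$ for every $\tau$, and equality holds by maximality.
\end{proof}

\section{Classification of maximal semigroups}\label{SecClass}

Let $S$ be a maximal semigroup in $G$. The largest normal subgroup of $G$ contained in $S$ is closed. We call $S$ \emph{reduced} if this subgroup is trivial. In that case Lemma \ref{Basic} shows that every non-trivial normal subgroup $N$ meets $S^\circ$ and satisfies $SN=G$. In particular $G$ has no non-trivial compact normal subgroup.

\subsection{The case of reductive groups}

\begin{proposition}\label{Reductive}
Let $G$ be reductive with non-trivial center $Z$, and let $S$ be a reduced maximal semigroup. Then some non-zero homogeneous quasimorphism is non-negative on $S$.
\end{proposition}

\begin{proof}
The group $Z$ is compactly generated and has no non-trivial compact subgroup. It is thus a closed cocompact subgroup of a vector space. By Lemma \ref{Basic}(iv) there is a non-zero continuous homomorphism $\ell:Z\to\R$ which is non-negative on $S\cap Z$.

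We extend $\ell$ to a homogeneous quasimorphism $f$ on $G$. The universal covering of $G$ is a product of a vector group and of simple groups. The center of a simple factor is either finite or of rank one. In the second case the Guichardet--Wigner quasimorphism is non-zero on it \cite[Sec.~3.1]{BSH}. Hence the pullback of $\ell$ extends to the universal covering. The extension vanishes on $\pi_1(G)$ and so descends to $G$.

Suppose that $f$ takes a negative value on $S$. Taking a high power and multiplying by a point of $S^\circ$, we see that $f$ is negative on a non-empty open subset of $S$. We may thus choose $s\in S$ such that $f(s)<0$ and $\pi(s)$ is semisimple. Then $\pi(s)$ is the product of an elliptic and a hyperbolic element which commute. After conjugating the Iwasawa decomposition, the hyperbolic part is the image of some $a\in A$. Therefore
\[s^n=k_nz_na^n,\]
where $(k_n)$ is bounded and $z_n\in Z$. Since $f(a)=0$, we have $f(z_n)=nf(s)+O(1)$.

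By Lemma \ref{Basic}(iii) there are elements $z_{i,n}$ and $z_i'$ in a fixed compact subset of $Z$ such that $w_ik_n^{-1}z_{i,n}$ and $w_i^{-1}z_i'$ lie in $S$. By \eqref{Weyl},
\[\prod_{i=1}^r\big(w_ik_n^{-1}z_{i,n}\big)\,s^n\,\big(w_i^{-1}z_i'\big)=z_n^r\prod_{i=1}^rz_{i,n}z_i'.\]
This element lies in $S\cap Z$, and $\ell$ takes the value $rnf(s)+O(1)$ on it. For large $n$ this is negative, a contradiction.
\end{proof}

\subsection{The case of non-reductive groups}
In this subsection $S$ is a reduced maximal semigroup, and $U=\overline{[G,R]}$ is non-trivial. We first determine the structure of $G$.

\begin{lemma}\label{Solvable}
Let $V$ be a non-trivial closed normal vector subgroup of $G$, and let $F$ be a solvable subgroup which contains $V$ in its center. Then $S^\circ\cap[F,F]=\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{Basic}(iv) there is a linear form $\ell\neq0$ on $V$ which is non-negative on $S\cap V$. For $g\in F$ put
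\[\rho(g):=\inf\{\ell(v)\mid v\in V,\ gv\in S\}.\]
Since $SV=G$, we have $\rho<\infty$. Since $V$ is central in $F$, the function $\rho$ is subadditive. Together with $\rho(e)\geq0$ this shows that $\rho$ is finite. Clearly $\rho<0$ on $S^\circ\cap F$.

The function $h\mapsto\rho(gh)-\rho(h)$ takes values in $[-\rho(g^{-1}),\rho(g)]$. Let $\chi(g)$ be its average under a left-invariant mean on the discrete solvable group $F$. Then $\chi$ is a homomorphism and $\chi\leq\rho$. Thus $\chi$ is negative on $S^\circ\cap F$, whereas it vanishes on $[F,F]$.
\end{proof}

\begin{proposition}\label{Structure}
The group $U$ is a vector group, and $G=U\rtimes H$ for a closed connected reductive subgroup $H$. The action of $H$ on $U$ is irreducible and non-trivial. Moreover, $S\cap U$ generates an $H$-invariant closed convex cone $W_0\neq U$ with non-empty interior.
\end{proposition}

\begin{proof}
The center of the nilpotent group $U$ is connected and non-trivial. Its maximal compact subgroup is normal in $G$ and hence trivial. Thus the center of $U$ is a vector group. By Lemma \ref{Solvable} the normal subgroup $[U,U]$ misses $S^\circ$, so it is trivial. Therefore $U$ is a vector group, on which the reductive group $G/U$ acts linearly.

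The closed convex cone $W_0$ generated by $S\cap U$ has interior points, and $W_0\neq U$ by Lemma \ref{Basic}(iv). Let $g\in G$ and $u\in S\cap U$. Choose $s\in S\cap gU$ and $s'\in S\cap g^{-1}U$. Then
\[su^ns'=(gug^{-1})^n(ss')\in S\cap U.\]
Dividing by $n$ in the vector space $U$ and letting $n\to\infty$, we get $gug^{-1}\in W_0$. Hence $W_0$ is invariant.

Apply Lemma \ref{Cone} to $W_0$. The resulting form $\lambda$ is strictly positive on the open set $S^\circ\cap U$. The annihilator in $U$ of the orbit of $\lambda$ is thus a normal subgroup of $G$ which misses $S^\circ$. It is therefore trivial. By Lemma \ref{Cone}(ii) the module $U$ is irreducible.

Suppose that the action is trivial. Then $U\cong\R$ is central, and its Lie algebra is $\mathfrak u=[\mathfrak g,\mathfrak r]$. A Levi subalgebra acts trivially on $\mathfrak u$ and on $\mathfrak r/\mathfrak u$, hence on $\mathfrak r$. Thus $\mathfrak u=[\mathfrak r,\mathfrak r]$ and $U=[R,R]$. Since $U$ meets $S^\circ$, this contradicts Lemma \ref{Solvable} with $F=R$.

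The cohomology of a reductive Lie algebra with coefficients in a non-trivial irreducible module vanishes \cite[Thm.~10]{HS}. In particular $H^2(\mathfrak g/\mathfrak u,\mathfrak u)=0$, so $\mathfrak u$ has a complementary subalgebra $\mathfrak h$. Let $H$ be the normalizer of $\mathfrak h$ in $G$. An element of $H\cap U$ is a vector annihilated by $\mathfrak h$, so $H\cap U$ is trivial. The subgroup $UH$ is open and hence equals $G$.
\end{proof}

The group $G$ now acts affinely on $U=G/H$. It remains to control the orbits of $S$. The difficulty is that so far we only have information about the pure translations in $S$.

\begin{proposition}\label{Bounded}
There is an ordered affine space for $G$ in which some orbit of $S$ is bounded below.
\end{proposition}

\begin{proof}
In this proof $P$ denotes a minimal parabolic subgroup of $H$. Let $\lambda$, $\theta$ and $a$ be given by Lemma \ref{Cone} for the cone $W_0$, and put
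\[W:=\{v\in U\mid\forall h\in H:\lambda(hv)\geq0\}\supset W_0.\]
The $H$-component of an element of $G$ will be called its linear part. Since $SU=G$, every element of $H$ is the linear part of an element of $S$.

\emph{Step 1.} The subgroup $U\rtimes P$ acts affinely on the line $U/\ker\lambda$, which we identify with $\R$ by means of $\lambda$. Choose $s_1,s_2\in S$ with linear parts $a$ and $a^{-1}$. They act on the line with multipliers $\vartheta:=\theta(a)<1$ and $\vartheta^{-1}$. Let $x_1$ and $x_2$ be their fixed points. We claim that
\begin{equation}\label{Line}
s.x_1\geq x_2\qquad\text{for all }s\in S\cap(U\rtimes P).
\end{equation}
Let $p$ be the linear part of $s$. The sequence $a^{-n}pa^n$ is bounded. By Lemma \ref{Basic}(iii) there is a bounded sequence $t_n\in S$ with linear parts $(a^{-n}pa^n)^{-1}$. Then
\[u_n:=s_2^n\,s\,s_1^n\,t_n\]
has trivial linear part. It thus lies in $S\cap U$, and so $\lambda(u_n)\geq0$. On the line we have $s_1^nt_n.0=x_1+O(\vartheta^n)$, and therefore
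\[\lambda(u_n)=u_n.0=\vartheta^{-n}(s.x_1-x_2)+O(1).\]
Letting $n\to\infty$ proves \eqref{Line}.

\emph{Step 2.} Choose a compact symmetric set $\mathcal K\subset H$ with $H=P\mathcal K$. Choose a compact set $\mathcal T\subset S$ such that every element of $\mathcal K$ is the linear part of an element of $\mathcal T$. Fix $v_1\in U$ with $\lambda(v_1)=x_1$. Since $W$ has interior points, there is $v_*\in U$ with $v_*-t.v_1\in W$ for all $t\in\mathcal T$.

Let $s\in S$ and $k\in\mathcal K$, and take $t\in\mathcal T$ with linear part $k$. There is $t'\in\mathcal T$ such that the linear part of $tst'$ lies in $P$. Since linear parts preserve $W$ and $\lambda\geq0$ on $W$, \eqref{Line} gives
\[\lambda(ts.v_*)\geq\lambda(tst'.v_1)\geq x_2.\]
Now $ts.v_*=k(s.v_*)+t.0$, and $t.0$ is bounded. Hence there is a constant $c$, independent of $s$ and $k$, such that
\[\lambda(k(s.v_*))\geq-c.\]
Choose $w$ so far inside $W$ that $\lambda(kw)\geq c$ for all $k\in\mathcal K$. As $H=P\mathcal K$, we conclude that $s.v_*+w\in W$ for all $s\in S$.

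Finally we enlarge $W$ to a maximal invariant closed convex cone different from $U$. Zorn's lemma applies, because a convex cone containing $W$ differs from $U$ exactly if it misses the interior of $-W$. For the enlarged cone, $U$ is an ordered affine space, and $-w$ is a lower bound for $S.v_*$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The semigroups in (I) are clearly maximal. Those in (II) are maximal by Corollary \ref{SfMax} and Proposition \ref{CutsQM}, and those in (III) by Proposition \ref{AffMax}. They have interior points by Proposition \ref{Criterion}(i).

Conversely, let $S$ be maximal. Divide by the largest normal subgroup contained in $S$, and let $G'$ be the quotient. The image of $S$ in $G'$ is reduced. There are three cases.
\begin{itemize}
\item $G'$ is reductive with trivial center. Then it is a quotient of $\overline G$, and $S$ belongs to (I).
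\item $G'$ is reductive with non-trivial center. By Proposition \ref{Reductive} some non-zero homogeneous quasimorphism on $G$ is non-negative on $S$. By Proposition \ref{CutsQM}, $S$ belongs to (II).
\item $G'$ is not reductive. By Proposition \ref{Bounded} some orbit of $S$ in an ordered affine space is bounded below. By Proposition \ref{Criterion}(ii), $S$ lies in some $S_C$. By maximality $S=S_C$, so $S$ belongs to (III).
\end{itemize}

The semigroups in (I) and (II) contain $[G,R]$. Those in (III) do not, since the image of $[G,R]$ contains all translations. The semigroups in (I) contain $\ker\pi$. Those in (II) do not: otherwise $f$ would vanish on $\ker\pi$ and descend to $\overline G$, which has no non-zero homogeneous quasimorphism \cite[Prop.~3.1]{BSH}. Hence the families are disjoint. The remaining statements are contained in Propositions \ref{CutsQM} and \ref{Redundancy}.
\end{proof}

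\begin{proof}[Proof of Corollary \ref{CorGen}]
The semigroup $S=G$ satisfies all three conditions. If $S\neq G$, then $S$ lies in a maximal semigroup. According to the family of the latter, (i), (ii) or (iii) fails.
\end{proof}

\begin{remark}
The classification extends to connected locally compact groups. By the Gleason--Yamabe theorem such a group is a Lie group modulo a compact normal subgroup. By the argument of Lemma \ref{Basic}, this subgroup lies in every maximal semigroup.
\end{remark}

\section{Comparison to the maximal order}\label{SecOrder}

\subsection{The maximal order is geometric}
We use an observation from the proof of \cite[Prop.~2.5]{BSH}. Let $T$ be a conjugation-invariant subsemigroup on which $f\geq0$. For $g\in T$ and $h\in G$ the element $(gh)^nh^{-n}$ is a product of conjugates of $g$. Hence $nf(gh)-nf(h)\geq-D(f)$ for all $n\geq1$. This shows that
\begin{equation}\label{Inv}
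T\subset G^+_{\max}(f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmModel}]
The first two statements were proved in Section \ref{SecQM}. The set of all $g$ with $g.x\succeq x$ for every $x\in X_f$ is the intersection $T$ of the conjugates of $S_f$. By \eqref{Inv} we have $T\subset G^+_{\max}(f)$. Conversely, $G^+_{\max}(f)$ is conjugation-invariant and lies in $S_f$, so it lies in $T$.
\end{proof}

\subsection{Maximal invariant semigroups}

\begin{proof}[Proof of Corollary \ref{CorInv}]
Let $T$ be a proper conjugation-invariant semigroup, and let $S\supset T$ be a maximal semigroup. We show that $S$ belongs to family (II).

Suppose that $S$ belongs to (I). Then $\pi(T)$ is a proper invariant semigroup in $\overline G$. Its interior contains a semisimple element $ka$, where $k$ is elliptic, $a$ is hyperbolic and the two commute. Perturbing $k$ within the compact abelian group that it generates, we may assume that $k$ has finite order. Then a power of $ka$ is conjugate into $A$. By \eqref{Weyl} the identity is an interior point of $\pi(T)$, a contradiction.

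Suppose that $S=S_C$ belongs to (III). Since $T$ has interior points, some $t\in T$ has a linear part $h\neq1$. Conjugating $t$ by translations, we find that $t.c+(1-h)V\subset C$ for $c\in C$. But $C$ lies in a translate of the pointed cone $W$ and so contains no line.

Hence some non-zero homogeneous quasimorphism $f$ is non-negative on $T$, and $T\subset G^+_{\max}(f)$ by \eqref{Inv}. Each $G^+_{\max}(f)$ is a proper invariant semigroup which contains $\{f\geq D(f)\}$. By Lemma \ref{Sandwich} and \eqref{Inv} it is maximal among the proper invariant semigroups, and it determines $f$ up to a positive factor.
\end{proof}

\end{document}
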